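\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{A short proof of well-posedness for the timelike minimal surface equation}
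\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moschidis and Rodnianski showed that the timelike minimal surface equation in $3+1$ dimensions and any codimension is locally well-posed for small data in $H^s$, $s>\frac52+\frac16$. We give a short proof in which no gauge equation is solved. The solution is built by Newton's method with smoothing, and each correction is taken normal to the current surface. By an identity of Nash, such a correction changes the induced metric by a quadratic expression, so that H\"older's inequality keeps the first derivatives of the metric in $L^1L^\infty$. This is the hypothesis of Tataru's Strichartz estimate with loss, the only substantial result that we quote. Uniqueness follows by restarting the same iteration from a mollification of a given solution.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

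\section{Introduction}

This paper concerns the Cauchy problem for timelike immersions
\[
Y:[0,T]\times\T^3\to\cN=\R\times\T^3\times\R^{n-3},\qquad n\ge4,
\]
of zero mean curvature, where $\cN$ carries the Minkowski metric $\ip\cdot\cdot$. If $g_{\al\be}=\ip{\pa_\al Y}{\pa_\be Y}$ is the induced metric and $N$ is the projection to the normal bundle, the equation reads
\begin{equation}\label{eq:H}
H[Y]:=g^{\al\be}N\pa_\al\pa_\be Y=0.
\end{equation}
For a graph this is a quasilinear wave system whose metric depends on the gradient of the unknown. The Sobolev space that is invariant under scaling is $\dot H^{5/2}$.

For general equations of this kind, the energy method gives local well-posedness in $H^s$ for $s>\frac72$ \cite{HKM}. Strichartz estimates for rough metrics, first used by Bahouri and Chemin \cite{BC} and by Tataru, lower this exponent. Tataru \cite{Ta} proved that $\pa g\in L^1L^\infty$ implies the $L^2L^\infty$ estimate with a loss of $\frac16$ of a derivative, which leads to $s>3+\frac16$. After work of Klainerman and Rodnianski \cite{KR}, Smith and Tataru \cite{ST} reached $s>3$. Further progress depends on the structure of \eqref{eq:H}. In codimension one, Ettinger \cite{Et} treated $s=3$, and Ai, Ifrim and Tataru \cite{AIT} obtained $s>\frac52+\frac14$. The lowest exponent that we know of is due to Moschidis and Rodnianski \cite{MR}. We state their result informally here, and precisely in Theorems \ref{thm:E} and \ref{thm:U}.

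\begin{theorem}[\cite{MR}]\label{thm:informal}
Let $s>\frac52+\frac16=\frac83$. Initial data at a sufficiently small distance $\cD$ from the flat data in $H^s\times H^{s-1}$ have a development $Y$ on $[0,1]\times\T^3$, unique up to reparametrization. With $Y_\flat$ the flat solution and some $\sigma>0$, it satisfies
\[
\sum_{l=0}^2\|\pa^l(Y-Y_\flat)\|_{L^\infty H^{s-l}}+\|\pa g\|_{L^1W^{\sigma,\infty}}
+\sum_{l=1}^2\|\pa^lg\|_{L^2H^{\frac{13}6-l}\cap L^\infty H^{s-1-l}}\les\cD .
\]
\end{theorem}

The proof in \cite{MR} couples a wave equation for the second fundamental form to a nonlocal elliptic--parabolic system for the metric and the normal connection. That system comes from a gauge designed around cancellations in the Gauss and Ricci equations. Separate arguments construct the gauge, propagate smoothness, and estimate differences of solutions one derivative lower. Our purpose is to replace all of this by one linear estimate (Proposition \ref{prop:linear}) and one iteration (Proposition \ref{prop:iteration}), which yields both existence and uniqueness.

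The detailed statement in \cite{MR} lists further bounds. We prove these too, except for two kinds of norms of the normal frame, which are absent from Theorem \ref{thm:informal} and cannot be bounded in general; see Remark \ref{rem:frame}.

\subsection{Newton's method with normal corrections}
If $w$ is normal to $Y$, then $\ip{\pa_\al Y}{\pa_\be w}=-\ip{\pa_\al\pa_\be Y}{w}$, and therefore
\begin{equation}\label{eq:Nash}
g_{\al\be}[Y+w]-g_{\al\be}[Y]=-2\ip{w}{\pa_\al\pa_\be Y}+\ip{\pa_\al w}{\pa_\be w}.
\end{equation}
Each term on the right is a product of two factors that obey Strichartz estimates. So if a solution is assembled from normal corrections, its parametrization is automatically a good one.

Here is the count of exponents, with arbitrarily small losses ignored. Let $Y$ be an approximate solution with frequencies at most $\la$, with $\pa g$ bounded in $L^1L^\infty$, and with $\|H[Y]\|_{L^1L^2}\le E\le\la^{-5/3}$. The Newton correction $w$ solves a wave equation in the normal bundle, and Tataru's estimate leads to
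\[
\|\pa w\|_{L^\infty L^2}\les E,\qquad \|w\|_{L^2L^\infty}\les\la^{1/6}E .
\]
The same bounds for the earlier corrections give $\|\pa^2Y\|_{L^2L^\infty}\les\la^{1/2}$. From \eqref{eq:Nash} and a Taylor expansion of $H$ we then obtain
\[
\big\|\pa(g[Y+w]-g[Y])\big\|_{L^1L^\infty}\les\la^{5/3}E,\qquad \|H[Y+w]\|_{L^1L^2}\les\la^{5/3}E^2 .
\]
The scheme thus converges if $\la^{5/3}E$ is a negative power of $\la$. We insert the data gradually, placing the part of frequency $\la$ in the layer $t\le\la^{-1}$. This creates an error $E\sim\la^{1-s}$, and the condition for convergence becomes $s>\frac83$.

For uniqueness, we show that the mollification of a rough solution at frequency $\la$ is an approximate solution of the same kind. The iteration corrects it to a nearby $C^3$ solution. When two rough solutions have the same data, the two $C^3$ solutions can be given the same data as well, and classical uniqueness applies.

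\subsection{Relation to earlier work}
The guiding insight is that of \cite{MR}: in a suitable parametrization and frame, the metric and the normal connection are as regular as quadratic expressions in the solution, and this closes a loop with the estimate of \cite{Ta}. Our Lebesgue exponents also come from that paper, but we use none of its lemmas. Control of the gradient in $L^2C^{1/2}$, and the construction of rough minimal surfaces from regularized data through the linearized equation, appear in \cite{AIT}.

Normal corrections and \eqref{eq:Nash} go back to Nash \cite{Na}, and they play a role similar to that of Alinhac's good unknown \cite{Al}. The iteration has the form introduced by Moser \cite{Mo}, with rough data approximated along the way as in \cite{Ja}. We construct normal frames by Kato's transport equation \cite{Ka}, passing from low to high frequencies as Tao \cite{Tao} and Tataru \cite{Ta2} did for wave maps. The metric of a mollified immersion is estimated by the commutator identity of Constantin, E and Titi \cite{CET}, following Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}.

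\section{Notations and basic relations}

\subsection{The geometry of nearly flat immersions}
Let $\cM_T=[0,T]\times\T^3$ with $0<T\le1$ and $t=x^0$. Greek indices run from $0$ to $3$ and are raised with $g$. We write $\pa^lf$ for the array of all \emph{space-time} derivatives of order $l$, and $f[0]=(f,\pa_tf)|_{t=0}$.

The flat solution is $Y_\flat(x)=(x,0)$. We call $Y=Y_\flat+U$ \emph{nearly flat} if $U\in C^1(\cM_T;\R^{1+n})$ and $|\pa U|\le c_0$. The constant $c_0$ is small enough that, for $|\pa U|\le2c_0$, the matrices $g$ and $g^{-1}$ lie within $\frac1{100}$ of the Minkowski metric. Then $g^{-1}$ and $N$ are smooth functions of $\pa Y$.

Let $\Gamma$ denote the Christoffel symbols of $g$. The operators $\nabla^2_{\al\be}=\pa_\al\pa_\be-\Gamma^\ga_{\al\be}\pa_\ga$ and $\Box_g=g^{\al\be}\nabla^2_{\al\be}$ act componentwise on $\R^{1+n}$-valued functions. The second fundamental form is $k_{\al\be}=N\pa_\al\pa_\be Y=\nabla^2_{\al\be}Y$, so $H[Y]=\Box_gY$. Given an orthonormal normal frame $(e_a)_{a=4}^n$, put $k=k^ae_a$ and $\omega_{\al ab}=\ip{e_a}{\pa_\al e_b}$. Then
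\begin{equation}\label{eq:GW}
\pa_\al\pa_\be Y=\Gamma^\ga_{\al\be}\pa_\ga Y+k^a_{\al\be}e_a,\qquad
\pa_\al e_b=\omega_{\al ab}e_a-g^{\be\ga}k^b_{\al\be}\pa_\ga Y .
\end{equation}

\subsection{The initial value problem}
Initial data consist of a spacelike immersion $\bar Y:\T^3\to\cN$ and a unit timelike normal $\bar n$ along it. The flat data are $Y_\flat[0]$. A \emph{development} of $(\bar Y,\bar n)$ is a timelike solution of \eqref{eq:H} on $\cM_T$ with $\{t=0\}$ as a Cauchy hypersurface, such that at $t=0$
\[
Y=\bar Y,\qquad \pa_tY\in\operatorname{span}\{\bar n,\pa_1\bar Y,\pa_2\bar Y,\pa_3\bar Y\},\qquad\ip{\pa_tY}{\bar n}<0 .
\]
In particular, a nearly flat solution with $Y[0]=(\bar Y,\bar n)$ is a development.

\subsection{Mixed norms and scales}
In $L^pL^q$ and similar spaces the outer norm is in time, and $L^\infty$ alone means $L^\infty L^\infty$. The spatial Littlewood--Paley projections are $P_\nu$, $\nu=1,2,4,\dots$, and $\|f\|_{\cC^r}=\sup_\nu\nu^r\|P_\nu f\|_{L^\infty(\T^3)}$. We fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $X=L^pL^q$ and $\la\ge1$ let
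\[
\|f\|_{X,m,\la}=\sum_{l=0}^m\la^{-l}\|\pa^lf\|_X .
\]
We write
\[
f=O_\la(A)\ \text{ in }X\qquad\text{if}\qquad \|f\|_{X,m,\la}\le C_{m,\ve}\la^\ve A\quad\text{for all }m\ge0,\ \ve>0 .
\]
The constants in a conclusion depend only on the constants in the hypotheses and on fixed parameters such as $n$ and $T$. They never depend on $\la$, on $A$, or on the index of a term in a sequence.

We use the following rules freely. A derivative costs a factor $\la$. Products, smooth functions and intermediate mixed norms are handled by the Leibniz rule, the chain rule and H\"older's inequality. Passing from $L^pL^q$ to $L^pL^r$ with $r\ge q$ costs $\la^{3/q-3/r}$, by the rescaled Sobolev inequality. Finally, if $f_i=O_{\mu_i}(\mu_i^r)$ in $X$, with $1\le\mu_i\le\la$ and $\mu_{i+1}\ge2\mu_i$, then
\begin{equation}\label{eq:sum}
\sum_if_i=O_\la(\la^r)\ \text{ in $X$, if }r>0;\qquad\quad
\Big\|\sum_if_i\Big\|_{X,m,\la}\le C_m,\ \text{ if }r<0 .
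\end{equation}

\begin{lemma}\label{lem:smooth}
\textup{(i)} There are linear operators $S_\Lambda$, $\Lambda\ge1$, on $C^\infty(\cM_T)$ such that $(S_\Lambda f)[0]=0$ and, whenever $f[0]=0$ and $M>m$,
\[
\|\pa^mS_\Lambda f\|_{L^\infty}\les_m\Lambda^m\|f\|_{L^\infty},\qquad
\|\pa^m(f-S_\Lambda f)\|_{L^\infty}\les_M\Lambda^{m-M}\|f\|_{C^M}.
\]
\textup{(ii)} If $\|f\|_X\les A$, and $f=O_\la(\la^KA)$ in $X$ for some fixed $K$, then $f=O_\la(A)$ in $X$.
\end{lemma}

\begin{proof}
Extend $f$ to $\R\times\T^3$ by Seeley's reflection in $t$ \cite{Se}, which is bounded in every norm $\|\cdot\|_{X,m,1}$. Apply a smooth cutoff to space-time frequencies $\les\Lambda$, restrict to $\cM_T$, and call the result $R_\Lambda f$. Young's inequality and Taylor's formula give
\[
\|\pa^mR_\Lambda f\|_X\les\Lambda^m\|f\|_X,\qquad\|\pa^m(f-R_\Lambda f)\|_X\les\Lambda^{m-M}\|f\|_{X,M,1}\quad(m\le M).
\]
For (i), set $S_\Lambda f=R_\Lambda f-\chi(\Lambda t)(f_0+tf_1)$ with $(f_0,f_1)=(R_\Lambda f)[0]$, and note that $(f_0,f_1)=(R_\Lambda f-f)[0]$ when $f[0]=0$. For (ii), the choice $\Lambda=\la^{1+\ve}$ gives $\|\pa^mf\|_X\les\la^{m+m\ve}(1+\la^{K+1-M\ve})A$. Now take $M$ large.
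\end{proof}

\subsection{The Strichartz estimate with loss}
On a slab $[t_0,t_1]\times\T^3$, and for $\ve>0$, define
\[
\cE_\ve(\phi)=\|(\phi,\pa\phi)\|_{L^\infty L^2}+\sup_\nu\nu^{-\frac16-\ve}\|P_\nu\phi\|_{L^2L^\infty}.
\]

\begin{theorem}[Tataru \cite{Ta}]\label{thm:Ta}
Let $g$ be a smooth metric on $\cM_T$, within $\frac1{100}$ of the Minkowski metric, with $\|\pa g\|_{L^1L^\infty}\le K$. On any slab $[t_0,t_1]\times\T^3\subset\cM_T$, every smooth $\phi$ satisfies
\[
\cE_\ve(\phi)\les_{K,\ve}\|(\phi,\pa\phi)(t_0)\|_{L^2}+\|g^{\al\be}\pa_\al\pa_\be\phi\|_{L^1L^2}.
\]
\end{theorem}

The first part of $\cE_\ve$ is controlled by the classical energy inequality. The estimate of \cite{Ta} is formulated on $\R^3$, in $L^pL^q$ with $\frac1p+\frac1q=\frac12$ and $p>2$, and it loses $\frac1{3p}$ derivatives relative to the flat case. To obtain the form above, extend $\phi$ outside the slab as a free solution, cut off its periodic lift in space, and use Bernstein's inequality with $p$ close to $2$. This estimate is also the external input of \cite{MR}.

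\section{The main results}

In the first theorem, $k$ stands for the components $k^a_{\al\be}$, and $\Theta=(\pa g,\omega)$.

\begin{theorem}[Existence]\label{thm:E}
Let $s>\frac83$ and $0<\sigma<s-\frac83$. There are $\epsilon_0,C>0$ with the following property. If
\[
\cD:=\|(\bar Y,\bar n)-Y_\flat[0]\|_{H^s\times H^{s-1}}<\epsilon_0,
\]
then $(\bar Y,\bar n)$ has a development $Y$ on $\cM_1$, with an orthonormal normal frame $e$, such that
\begin{gather}
\sum_{l=0}^3\|\pa^l(Y-Y_\flat)\|_{L^\infty H^{s-l}}+\|\pa^2Y\|_{L^4W^{\frac1{12},4}}+\|\pa^2Y\|_{L^{\frac72}L^{\frac{14}3}}\le C\cD,\label{eq:bY}\\
\|\Theta\|_{L^1\cC^\sigma}+\sum_{l=0}^1\Big(\|\pa^l\Theta\|_{L^2H^{\frac76+\sigma-l}}+\|\pa^l\Theta\|_{L^{\frac74}W^{1+\sigma-l,\frac73}}\Big)\le C\cD,\label{eq:bT}\\
\sum_{l=0}^1\|\pa^l(\Theta,\pa e)\|_{L^\infty H^{s-2-l}}\le C\cD,\label{eq:be}\\
\sum_{l=0}^2\Big(\|\pa^lk\|_{L^\infty H^{s-2-l}}+\|\pa^lk\|_{L^2\cC^{\sigma-\frac12-l}}\Big)\le C\cD.\label{eq:bk}
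\end{gather}
\end{theorem}

The second theorem does not involve a frame, and it needs smallness only in $C^1$.

\begin{theorem}[Geometric uniqueness]\label{thm:U}
There is $c_1>0$ with the following property. Let $Y,Y'$ be $C^1$ developments on $\cM_T$ of the same data. Assume that $|\pa(Y-Y_\flat)|\le c_1$ and, for some $\de>0$,
\begin{equation}\label{eq:class}
\pa^2Y\in L^\infty L^2\cap L^2\cC^{-\frac12+2\de},\quad \pa^3Y\in L^\infty H^{-\frac13+2\de},\quad
\pa g\in L^1L^\infty,\quad\pa^2g\in L^{\frac74}L^{\frac73},
\end{equation}
and assume the same for $Y'$. Then $Y=Y'\circ\Psi$ on $\cM_{T/12}$, where $\Psi$ is a $C^1$ diffeomorphism from $\cM_{T/12}$ onto a neighborhood of $\{t=0\}$ in $\cM_T$.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorems 3.2 and 3.3 of \cite{MR} are phrased with exponents $0<\frac14\de_0<s_1<s_0<s-\frac83$, where $s_1=s-\frac83-2\de_0$ and $\de_0<\frac1{100}$. Choosing $\sigma>s_0$ in Theorem \ref{thm:E} gives the bounds of the first of these, apart from those discussed in Remark \ref{rem:frame}.

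The hypotheses of the second include smallness of the norms in \eqref{eq:bY}--\eqref{eq:bk} for some $\sigma>0$, with $l\le2$ in \eqref{eq:bY} and a frame that need not be orthonormal. This implies the hypotheses of Theorem \ref{thm:U}. Indeed, $e,\pa Y\in L^\infty H^{s-1}$ and $\pa^2Y=\Gamma\pa Y+k^ae_a$. Lemma \ref{lem:prod} gives $\Gamma\pa Y\in L^2H^{7/6}\subset L^2\cC^{-1/3}$ and $k^ae_a\in L^2\cC^{\sigma-1/2}$, and after one differentiation it gives $\pa^3Y\in L^\infty H^{s-3}$. Thus Theorem \ref{thm:U} contains the uniqueness theorem of \cite{MR}, and it applies to the solutions of Theorem \ref{thm:E}.
\end{remark}

\begin{remark}\label{rem:frame}
In \cite[Theorem 3.2]{MR}, the $L^2$- and $L^{7/4}$-in-time bounds of \eqref{eq:bT}, with $\sigma=s_1$, are stated for $\pa e$ as well as for its normal part $\omega$. By \eqref{eq:GW} the tangential part of $\pa e$ is given by $k$, which is not that regular.

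To see this, let $n=4$ and $f(\xi)=c\,\nu^{-s}\sin(2\pi\nu\xi)$, with $c$ small and fixed and $\nu$ a large integer. The graph $y^4=f(y^1-y^0)$ is minimal and has $\cD\sim c$. By Theorem \ref{thm:U}, any development of its data with the stated bounds parametrizes this graph for $t\le\frac1{12}$. Let $e$ be a normal field uniformly close to $(0,0,0,0,1)$, as the frames in \cite{MR} are. The ratio of components $\psi=e^1/e^4$ equals $-f'(Y^1-Y^0)$. Hence $\|\psi(t)\|_{L^2}\les\nu^{1-s}$ and $\|\pa_1\psi(t)\|_{L^2}\gtrsim\nu^{2-s}$, and interpolation gives $\|\psi(t)\|_{H^{2+s_1}}\gtrsim\nu^{1/3-2\de_0}$. But a bound for $\pa e$ in either $L^2H^{7/6+s_1}$ or $L^{7/4}W^{1+s_1,7/3}$ would bound $\psi$ in $L^1H^{2+s_1}$ uniformly in $\nu$.
\end{remark}

\section{Admissible immersions and their normal frames}

We now describe the approximate solutions. Throughout Sections 4--6, $\de\in(0,\frac1{10}]$ is fixed.

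\begin{definition}
A smooth function $u:\cM_T\to\R^{1+n}$ is a \emph{wave of scale $\la$ and energy $E$} if
\[
u,\pa u=O_\la(E)\ \text{ in }L^\infty L^2,\qquad u=O_\la(\la^{1/6}E)\ \text{ in }L^2L^\infty .
\]
It is a \emph{layer of scale $\la$ and energy $E$} if $u=O_\la(\la^{-1-1/p}E)$ in $L^pL^2$ for $p=1,2,\infty$.
\end{definition}

These are size conditions only, and no equation is imposed. By Sobolev's inequality a layer is a wave. With $X_\theta=L^{2/\theta}L^{2/(1-\theta)}$ for $0\le\theta\le1$, every wave satisfies
\begin{equation}\label{eq:wave}
\pa u=O_\la(\la^{7\theta/6}E)\ \text{ in }X_\theta,\qquad u,\pa u=O_\la(\la^{3/2}E)\ \text{ in }L^\infty .
\end{equation}

\begin{definition}\label{def:adm}
An immersion $Y$ is \emph{admissible at scale $\la$} if the following hold.
\begin{enumerate}
\item[(a)] $Y=Y_\flat+\sum_iu_i$ is a finite sum, where $u_i$ is a wave of scale $\mu_i\le\la$ and energy $\mu_i^{-5/3-\de}$, and $\mu_{i+1}\ge2\mu_i$. Both $Y$ and the partial sums $Y_{<i}=Y_\flat+\sum_{l<i}u_l$ are nearly flat.
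\item[(b)] $\|\pa g\|_{L^1L^\infty,m,\la}\le C_m$ for every $m$.
\end{enumerate}
\end{definition}

Such a $Y$ is admissible at every larger scale, with the same constants. From (a), \eqref{eq:wave} and \eqref{eq:sum} we get
\begin{equation}\label{eq:adm}
\begin{aligned}
&\|\pa Y\|_{L^\infty,m,\la}\le C_m,&&\pa^2Y=O_\la(\la^{5/6})\ \text{ in }L^\infty,\\
&\pa^2Y=O_\la(\la^{1/2})\ \text{ in }L^2L^\infty,\qquad&&\pa^3Y=O_\la(\la^{1/3})\ \text{ in }L^\infty L^2 .
\end{aligned}
\end{equation}
The same bounds hold for $Y_{<i}$ and $Y_{<i+1}$ at scale $\mu_i$. The next lemma does for the normal connection what \eqref{eq:Nash} does for the metric. Let $e^\flat$ be the constant coordinate frame normal to $Y_\flat$.

\begin{lemma}\label{lem:frame}
Let $Y$ be admissible, and suppose that $u_i$ has energy $E_i\le\mu_i^{-5/3-\de}$. Then $Y$ has a smooth orthonormal normal frame $e=e^\flat+\sum_ie^{(i)}$, with $\omega=\sum_i\omega^{(i)}$, such that $e^{(i)}$ and $\omega^{(i)}$ depend only on the $u_l$ with $l\le i$ and have the form
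\begin{equation}\label{eq:frame}
e^{(i)}=O(1)\,\pa u_i,\qquad\omega^{(i)}=O(1)\,\pa u_i\,\pa^2Y_{<i}+O(1)\,\pa u_i\,\pa^2u_i .
\end{equation}
Here $O(1)$ denotes coefficients that are $O_{\mu_i}(1)$ in $L^\infty$. In particular,
\begin{equation}\label{eq:omega}
\omega^{(i)}=O_{\mu_i}(\mu_i^{5/3}E_i)\text{ in }L^1L^\infty,\qquad O_{\mu_i}(\mu_i^{1/2}E_i)\text{ in }L^2L^2,\qquad O_{\mu_i}(\mu_i^{5/6}E_i)\text{ in }L^\infty L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Join $Y_\flat$ to $Y$ by the path of nearly flat immersions $Y^\tau=Y_{<i}+(\tau-i)u_i$, $i\le\tau\le i+1$. Let $N$ be the normal projection of $Y^\tau$. At each point of $\cM_T$ solve the linear ordinary differential equation
\[
\pa_\tau e_a=(\pa_\tau N)e_a,\qquad e_a|_{\tau=0}=e_a^\flat .
\]
Differentiating $N^2=N$ gives $N\pa_\tau N=(\pa_\tau N)(1-N)$. So $\xi=(1-N)e_a$ solves $\pa_\tau\xi=-(\pa_\tau N)\xi$ and vanishes, and then $N\pa_\tau e_a=0$. Thus $e_a$ stays normal, $\pa_\tau e_a$ is tangent, and the frame stays orthonormal. The tangential part of $\pa_\al e_a$ is $(\pa_\al N)e_a$. Since $\ip{e_a}{\pa_\tau e_b}=0$, we find
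\begin{align*}
\pa_\tau\omega_{\al ab}&=\ip{\pa_\tau e_a}{\pa_\al e_b}-\ip{\pa_\al e_a}{\pa_\tau e_b}\\
&=\ip{(\pa_\tau N)e_a}{(\pa_\al N)e_b}-\ip{(\pa_\al N)e_a}{(\pa_\tau N)e_b}.
\end{align*}
On $[i,i+1]$, $\pa_\tau N$ is linear in $\pa u_i$ and $\pa N$ is linear in $\pa^2Y^\tau$, with coefficients that are smooth functions of $\pa Y^\tau$. By \eqref{eq:wave}, $\sum_{l\le i}\|\pa u_l\|_{L^\infty,m,\mu_i}\le C_m$. Gronwall's inequality therefore gives $\|e\|_{L^\infty,m,\mu_i}\le C_m$ for $\tau\le i+1$. Integrating $\pa_\tau e$ and $\pa_\tau\omega$ over $[i,i+1]$ yields \eqref{eq:frame}. The bounds \eqref{eq:omega} follow from \eqref{eq:wave} and \eqref{eq:adm}.
\end{proof}

\section{Step 1: The linearized equation}

For a smooth nearly flat $Y$ and any $v:\cM_T\to\R^{1+n}$, set
\[
\dot g_{\al\be}=\ip{\pa_\al Y}{\pa_\be v}+\ip{\pa_\be Y}{\pa_\al v},\qquad L_Yv=N\Box_gv-\dot g^{\al\be}k_{\al\be}.
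\]
The field $L_Yv$ is normal. If $v$ is normal, then $\dot g_{\al\be}=-2\ip v{k_{\al\be}}$ and $L_Y$ is the Jacobi operator. For admissible $Y$, the first bound in \eqref{eq:adm} gives the crude estimate
\begin{equation}\label{eq:crude}
\|L_Yv\|_{L^1L^2,m,\la}\les_m\la^2\|v\|_{L^1L^2,m+2,\la}.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $Y$ be admissible at scale $\la$, and let $F$ be a smooth normal field. There is a unique smooth normal field $w$ with $L_Yw=F$ and $w[0]=0$. For all $m\ge0$ and $\ve>0$,
\[
\|(w,\pa w)\|_{L^\infty L^2,m,\la}+\la^{-\frac16-\ve}\|w\|_{L^2L^\infty,m,\la}\les_{m,\ve}\|F\|_{L^1L^2,m+1,\la}.
\]
In particular, if $F=O_\la(E)$ in $L^1L^2$, then $w$ is a wave of scale $\la$ and energy $E$.
\end{proposition}

\begin{proof}
Write $w=\phi^ae_a$ and $F=f^ae_a$ in the frame of Lemma \ref{lem:frame}. The equation becomes
\begin{equation}\label{eq:system}
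g^{\al\be}\pa_\al\pa_\be\phi+B^\al\pa_\al\phi+V\phi=f,
\end{equation}
where $B^\al=2\omega^\al-g^{\be\ga}\Gamma^\al_{\be\ga}$ and
\[
V_{ab}=g^{\al\be}\big(\pa_\al\omega_{\be ab}-\Gamma^\ga_{\al\be}\omega_{\ga ab}-\ip{\pa_\al e_a}{\pa_\be e_b}\big)+2k^{a\,\al\be}k^b_{\al\be}.
\]
Thus $V$ is the sum of $g^{-1}\pa\omega$ and an expression quadratic in $(\pa^2Y,\pa e)$. The coefficients are smooth, so there is a unique smooth solution with $\phi[0]=0$.

\smallskip\noindent\textbf{Bounds for the coefficients.}
Let $\theta=\frac{4+\de}7$ and $X_*=L^{1/\theta}L^{1/(1-\theta)}$. H\"older's inequality gives
\[
X_\theta\cdot X_\theta\subset X_*,\qquad X_*\cdot X_{2-2\theta}\subset L^1L^2,
\]
and $X_*$ lies between $L^2L^2$ and $L^1L^\infty$ with weight $2\theta-1=\frac{1+2\de}7$ on the latter. By \eqref{eq:wave}, \eqref{eq:frame} and \eqref{eq:omega}, with $\mu=\mu_i$,
\begin{gather*}
\omega^{(i)}=O_\mu(\mu^{-\de})\text{ in }L^1L^\infty,\qquad\pa\omega^{(i)}=O_\mu(\mu^{-2\de/3})\text{ in }X_*,\qquad
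\pa^2u_i,\,\pa e^{(i)}=O_\mu(\mu^{-5\de/6})\text{ in }X_\theta,\\
e^{(i)}=O_\mu(\mu^{-1/6})\text{ in }L^\infty,\qquad\pa e^{(i)}=O_\mu(\mu^{-1/6})\text{ in }L^\infty L^3 .
\end{gather*}
All the exponents are negative. By \eqref{eq:sum} and condition (b), for every $m$,
\begin{gather}
\|(\pa g^{-1},B)\|_{L^1L^\infty,m,\la}+\|V\|_{X_*,m,\la}+\|\pa e\|_{L^\infty L^3,m,\la}\le C_m,\label{eq:coef1}\\
\|(g^{-1},\,e,\,\la^{-1}B,\,\la^{-2}V)\|_{L^\infty,m,\la}\le C_m.\label{eq:coef2}
\end{gather}

\smallskip\noindent\textbf{The basic estimate.}
We may assume $\ve\le\de/3$, and we write $\cE=\cE_\ve$. Interpolation gives $\|P_\nu\phi\|_{X_\vartheta}\les\nu^{(7/6+\ve)\vartheta-1}\cE(\phi)$. For $\vartheta=2-2\theta$ the exponent is $\ve\vartheta-\de/3<0$, so $\|\phi\|_{X_{2-2\theta}}\les\cE(\phi)$. Hence, on any time interval,
\[
\|B^\al\pa_\al\phi+V\phi\|_{L^1L^2}\les\big(\|B\|_{L^1L^\infty}+\|V\|_{X_*}\big)\,\cE(\phi).
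\]
Divide $[0,T]$ into a bounded number of intervals on which the bracket is small, and apply Theorem \ref{thm:Ta} on each. For any solution of \eqref{eq:system}, whatever its data, this gives
\begin{equation}\label{eq:basic}
\cE(\phi)\les\|(\phi,\pa\phi)(0)\|_{L^2}+\|f\|_{L^1L^2}.
\end{equation}

\smallskip\noindent\textbf{Higher derivatives.}
Put $A_l=\la^l\|f\|_{L^1L^2,l,\la}$. We first claim that $\|\pa^{l+1}\phi(0)\|_{L^2}\les A_l$. Derivatives containing at most one $\pa_t$ vanish at $t=0$. For the others, solve \eqref{eq:system} for $\pa_t^2\phi$ and differentiate $l-1$ times. The claim follows by induction on $l$ and on the number of time derivatives, using \eqref{eq:coef2} and the trace bound $\|\pa^if(0)\|_{L^2}\les A_{i+1}$.

Now apply $\pa^l$ to \eqref{eq:system}. The array $\pa^l\phi$ solves a system of the same form, once the terms $\pa g^{-1}\cdot\pa^{l+1}\phi$ are included in its first order part. We estimate the remaining commutator terms by \eqref{eq:coef1}. Then \eqref{eq:basic} gives
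\[
\cE(\pa^l\phi)\les A_l+\sum_{i<l}\la^{l-i}\cE(\pa^i\phi),
\]
and so $\cE(\pa^l\phi)\les A_l$ by induction. Summing separately over $\nu\le\la$ and $\nu>\la$,
\[
\|\pa^l\phi\|_{L^2L^\infty}\les\la^{\frac16+\ve}\cE(\pa^l\phi)+\la^{-\frac56+\ve}\cE(\pa^{l+1}\phi)\les\la^{-\frac56+\ve}A_{l+1}.
\]
This proves the proposition with $(\phi,f)$ in place of $(w,F)$. Multiplication by $e$ is harmless by \eqref{eq:coef2}, except in the term $\phi\,\pa e$ of $\pa w$. For that term we use $H^1\subset L^6$ and the $L^\infty L^3$ bound in \eqref{eq:coef1}.
\end{proof}

\section{Step 2: The Newton iteration}

\subsection{One step}
A step consists of a prescribed layer $z$, which changes the initial data, and a normal correction $w$, which does not.

\begin{lemma}\label{lem:step}
Let $Y$ be admissible at a sufficiently large scale $\la$, with $H[Y]=O_\la(E)$ in $L^1L^2$ and $E\le\la^{-5/3}$. Let $z$ be a layer of scale $\la$ and energy $E$, and let $w$ be the normal field with
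\begin{equation}\label{eq:Newton}
L_Yw=-H[Y]-L_Yz,\qquad w[0]=0 .
\end{equation}
Then $w$ and $v=z+w$ are waves of scale $\la$ and energy $E$. The change of metric $h=g[Y+v]-g[Y]$ and the new mean curvature satisfy
\begin{gather}
\pa h=O_\la(\la^{5/3}E)\ \text{ in }L^1L^\infty,\qquad\pa h=O_\la(\la^{1/2}E)\ \text{ in }L^2L^2,\label{eq:h}\\
\|H[Y+v]\|_{L^1L^2}\les_\ve\la^{5/3+\ve}E^2 .\label{eq:newH}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:crude}, $L_Yz=O_\la(E)$ in $L^1L^2$. So the first assertion follows from Proposition \ref{prop:linear}. By \eqref{eq:wave}, $|\pa v|\le c_0$ when $\la$ is large.

\smallskip\noindent\textbf{The metric.}
We have $h_{\al\be}=\dot g_{\al\be}+\ip{\pa_\al v}{\pa_\be v}$ and, because $w$ is normal,
\[
\dot g_{\al\be}=\ip{\pa_\al Y}{\pa_\be z}+\ip{\pa_\be Y}{\pa_\al z}-2\ip w{\pa_\al\pa_\be Y}.
\]
By \eqref{eq:wave} and \eqref{eq:adm}, the terms $\pa z$, $w\,\pa^2Y$ and $\pa v\,\pa v$ have sizes $\la^{1/2}E$, $\la^{1/6+1/2}E$ and $\la^{7/3}E^2$ in $L^1L^\infty$. Hence
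\begin{equation}\label{eq:gdot}
\dot g,\ h=O_\la(\la^{2/3}E)\quad\text{in }L^1L^\infty .
\end{equation}
In $L^2L^2$, the terms $\pa z$ and $\pa v\,\pa v$ are $O_\la(\la^{-1/2}E)$, while $\pa w\,\pa^2Y$ and $w\,\pa^3Y$ are $O_\la(\la^{1/2}E)$. This proves \eqref{eq:h}.

\smallskip\noindent\textbf{The mean curvature.}
We claim that, pointwise,
\begin{equation}\label{eq:Taylor}
|H[Y+v]|\les|h|\,|\pa^2v|+|\pa v|\,|\pa\dot g|+|\pa v|^2|\pa^2Y| .
\end{equation}
Let $\tilde g$ and $\tilde N$ belong to $Y+v$, while $\nabla^2$ still refers to $g$. Since $\tilde N\pa(Y+v)=0$,
\[
H[Y+v]=\tilde N\tilde g^{\al\be}\nabla^2_{\al\be}(Y+v)=\tilde N\tilde g^{\al\be}(k_{\al\be}+\nabla^2_{\al\be}v).
\]
We have $\tilde g^{\al\be}=g^{\al\be}+O(|h|)=g^{\al\be}-\dot g^{\al\be}+O(|\pa v|^2)$, as well as $|h|\les|\pa v|$ and $|\Gamma|\les|\pa^2Y|$. So, up to the first and third terms on the right of \eqref{eq:Taylor}, $H[Y+v]$ equals
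\[
\tilde N\big(H[Y]+L_Yv+(1-N)\Box_gv\big)=(\tilde N-N)(1-N)\Box_gv,
\]
where we used \eqref{eq:Newton}. Here $|\tilde N-N|\les|\pa v|$. The identity
\[
\pa_\al\dot g_{\be\ga}+\pa_\be\dot g_{\al\ga}-\pa_\ga\dot g_{\al\be}=2\ip{\pa_\al\pa_\be v}{\pa_\ga Y}+2\ip{\pa_\al\pa_\be Y}{\pa_\ga v}
\]
shows that $|(1-N)\Box_gv|\les|\pa\dot g|+|\pa v||\pa^2Y|$. This proves \eqref{eq:Taylor}.

By \eqref{eq:gdot}, \eqref{eq:wave} and \eqref{eq:adm}, the $L^1L^2$ norms of the three terms in \eqref{eq:Taylor} are at most $C_\ve\la^\ve$ times
\[
\la^{2/3}E\cdot\la E,\qquad E\cdot\la^{5/3}E,\qquad E\cdot\la^{7/6}E\cdot\la^{1/2}.
\]
Each of these equals $\la^{5/3}E^2$.
\end{proof}

\subsection{Convergence}
Fix $\rho\ge\frac53+2\de$ and $0<\kappa\le\de/(\rho+1)$. Given $\la_0$ and $E_0\le\la_0^{-5/3-2\de}$, put
\begin{equation}\label{eq:param}
\la_{j+1}=\la_j^{1+\kappa},\qquad E_j=E_0(\la_0/\la_j)^\rho .
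\end{equation}
Then $E_j\le\la_j^{-5/3-2\de}$ and $E_{j+1}=\la_j^{-\kappa\rho}E_j$.

\begin{proposition}\label{prop:iteration}
Let $Y_0$ be admissible at scale $\la_0$, with $|\pa(Y_0-Y_\flat)|\le c_0/2$ and $H[Y_0]=O_{\la_0}(E_0)$ in $L^1L^2$. For $j\ge0$ let $z_j$ be a layer of scale $\la_j$ and energy $E_j$. Suppose that $\la_0$ is large in terms of $\de,\rho,\kappa,T$ and the constants in these hypotheses. Define
\[
Y_{j+1}=Y_j+u_j,\qquad u_j=z_j+S_{\la_{j+1}}w_j,
\]
where $w_j$ solves \eqref{eq:Newton} with $(Y,z)=(Y_j,z_j)$. Then every $Y_j$ is nearly flat and, uniformly in $j$:
\begin{enumerate}
\item[(i)] $u_j$ and $w_j$ are waves of scale $\la_j$ and energy $E_j$, and $d_j:=u_j-z_j-w_j$ is $O_{\la_j}(\la_j^{-K}E_j)$ in $L^\infty$ for every $K$;
\item[(ii)] $h_j:=g[Y_{j+1}]-g[Y_j]$ satisfies \eqref{eq:h} with $(\la,E)=(\la_j,E_j)$;
\item[(iii)] $H[Y_j]=O_{\la_j}(\la_j^{-\de}E_j)$ in $L^1L^2$ for $j\ge1$.
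\end{enumerate}
The $Y_j$ converge in $C^1$ to a nearly flat solution $Y$ of \eqref{eq:H}, with
\[
Y[0]=Y_0[0]+\sum_jz_j[0],\qquad\|Y-Y_0\|_{C^1}\les\la_0^{-1/6}.
\]
\end{proposition}

\begin{proof}
We may assume $\la_0^\kappa\ge2$. To keep the constants from growing with $j$, we induct on inequalities that contain none. Suppose that, for all $i<j$,
\begin{gather}
\|(u_i,\pa u_i)\|_{L^\infty L^2}+\la_i^{-\frac16}\|u_i\|_{L^2L^\infty}+\la_i^{-\frac32}\|w_i\|_{L^\infty}+\la_i^{-\frac53}\|\pa h_i\|_{L^1L^\infty}\le\la_i^\kappa E_i,\label{eq:I1}\\
\|H[Y_{i+1}]\|_{L^1L^2}\le\la_{i+1}^{-\de}E_{i+1}.\label{eq:I2}
\end{gather}

\smallskip\noindent\textbf{The hypotheses of Lemma \ref{lem:step} hold for $Y_j$.}
By \eqref{eq:I1} and Lemma \ref{lem:smooth}(i),
\begin{equation}\label{eq:rough}
u_i=O_{\la_{i+1}}(\la_i^2E_i)\quad\text{in }L^\infty .
\end{equation}
The choice of $\kappa$ gives $\la_i^\kappa E_i\le\la_{i+1}^\de E_{i+1}\le\la_{i+1}^{-5/3-\de}$. So \eqref{eq:I1}, \eqref{eq:rough} and Lemma \ref{lem:smooth}(ii) show that $u_i$ is a wave of scale $\la_{i+1}$ and energy $\la_{i+1}^{-5/3-\de}$. By \eqref{eq:wave}, $\sum_{i<j}\|u_i\|_{C^1}\les\la_0^{-1/6}$, so $Y_1,\dots,Y_j$ are nearly flat. Since $h_i=O_{\la_{i+1}}(1)$ in $L^\infty$, the same lemma gives $\pa h_i=O_{\la_{i+1}}(\la_{i+1}^{-\de})$ in $L^1L^\infty$. Appending $u_0,\dots,u_{j-1}$ to the decomposition of $Y_0$ and using \eqref{eq:sum}, we see that $Y_j$ is admissible at scale $\la_j$.

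Next, \eqref{eq:rough} gives $Y_j-Y_0=O_{\la_j}(\la_j^2E_0)$, and hence $H[Y_j]-H[Y_0]=O_{\la_j}(\la_j^4E_0)$, both in $L^\infty$. As $E_0\le\la_j^\rho E_j$, we get $H[Y_j]=O_{\la_j}(\la_j^{4+\rho}E_j)$ in $L^1L^2$. For $j\ge1$, \eqref{eq:I2} and Lemma \ref{lem:smooth}(ii) improve this to (iii). None of the constants so far depends on $j$ or on $\la_0$.

\smallskip\noindent\textbf{Closing the induction.}
Apply Lemma \ref{lem:step} with $(\la,E)=(\la_j,E_j)$. Since $w_j$ is a wave and $w_j[0]=0$, Lemma \ref{lem:smooth}(i) gives
\[
\|\pa^md_j\|_{L^\infty}\les_M\la_{j+1}^{m-M}\la_j^{M+2}E_j=\la_j^{m+2-\kappa(M-m)}E_j
\]
for every $M>m$. This proves (i). It also shows that adding $d_j$ to $Y_j+z_j+w_j$ changes the metric and the mean curvature by $O_{\la_j}(\la_j^{-K}E_j)$ in $L^\infty$, for every $K$. So (ii) holds, and by \eqref{eq:newH}
\[
\|H[Y_{j+1}]\|_{L^1L^2}\le C_\ve\la_j^{\ve-2\de}E_j .
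\]
The right side of \eqref{eq:I2} for $i=j$ is $\la_j^{-\de-\kappa(\rho+\de)}E_j$, and $\kappa(\rho+\de)<\de$. By (i) and (ii), the left side of \eqref{eq:I1} for $i=j$ is at most $C\la_j^{\kappa/2}E_j$. Thus both inequalities hold for $i=j$, provided $\la_0$ exceeds a threshold that does not depend on $j$.

Finally, by (i), $\sum u_j$ converges in $C^1$ and $\sum\pa^2u_j$ converges in $L^\infty L^2$. Hence $H[Y]=\lim H[Y_j]=0$. The formula for $Y[0]$ follows from $u_j[0]=z_j[0]$.
\end{proof}

\section{Existence of solutions: Proof of Theorem \ref{thm:E}}

\subsection{Construction of the solution}
Take $T=1$ and
\[
\de=\min\big\{\tfrac1{10},\tfrac13(s-\tfrac83)\big\},\qquad\eta=\tfrac12\min\big\{\de,\,s-\tfrac83-\sigma\big\},\qquad\rho=s-1-\eta,\qquad\kappa=\frac\eta{s+1}.
\]
These are allowed in Proposition \ref{prop:iteration}. Moreover $\eta\le\frac1{20}$ and $\rho>\frac53+\sigma$. Let $(f_0,f_1)=(\bar Y,\bar n)-Y_\flat[0]$ and $Z_\nu=\chi(\nu t)P_\nu(f_0+tf_1)$. Then, for $1\le p\le\infty$,
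\begin{equation}\label{eq:Z}
\|Z_\nu\|_{L^pL^2,m,\nu}\les_mb_\nu\,\nu^{-s-1/p},\qquad\text{where}\quad\sum_\nu b_\nu^2\les\cD^2 .
\end{equation}
Set $E_0=\la_0^2\cD$ in \eqref{eq:param}. Let $z_j=\sum_{\nu\in I_j}Z_\nu$, where $I_0=[1,\la_0]$ and $I_j=(\la_{j-1},\la_j]$. Then $z_0$ is a layer of scale $\la_0$ and energy $E_0$. For $j\ge1$ we have $\la_{j-1}\ge\la_j^{1-\kappa}$, so $z_j$ is a layer of scale $\la_j$ and energy $\cD\la_j^{-\rho}\le E_j$. The constants here do not depend on $\la_0$.

Fix $\la_0$ as Proposition \ref{prop:iteration} requires for $Y_0=Y_\flat$, and let $\epsilon_0\le\la_0^{-4}$. The proposition yields a nearly flat solution $Y=Y_\flat+U$, $U=\sum u_j$, with $Y[0]=(\bar Y,\bar n)$. It remains to read off the bounds. From now on $E_j\sim\cD\la_j^{-\rho}$, and when we say that a function is \emph{controlled} in a space we mean that its norm there is $O(\cD)$.

By (i), (ii) and \eqref{eq:sum}, $Y_j$ is admissible at scale $\la_{j-1}$, uniformly in $j\ge1$, with $\mu_i=\la_i$. The frames of Lemma \ref{lem:frame} converge uniformly to an orthonormal normal frame $e=e^\flat+\sum e^{(j)}$ of $Y$, and $\Theta=\sum\Theta_j$ with $\Theta_j=(\pa h_j,\omega^{(j)})$.

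\subsection{The space-time bounds}
By \eqref{eq:h}, \eqref{eq:omega} and interpolation, $\Theta_j$ is
\[
O_{\la_j}(\cD\la_j^{\frac53-\rho})\text{ in }L^1L^\infty,\qquad O_{\la_j}(\cD\la_j^{\frac12-\rho})\text{ in }L^2L^2,\qquad O_{\la_j}(\cD\la_j^{\frac23-\rho})\text{ in }L^{\frac74}L^{\frac73}.
\]
Since $\rho>\frac53+\sigma$, Lemma \ref{lem:sum}(i) gives \eqref{eq:bT}. In the same way, \eqref{eq:wave} with $\theta=\frac12$ and $\theta=\frac47$ gives the last two bounds in \eqref{eq:bY}, and with $\theta=1$ it gives
\begin{equation}\label{eq:StrU}
\|\pa U\|_{L^2\cC^{1/2+\sigma}}\les\cD .
\end{equation}

\subsection{The $H^s$ bound}
Here the loss $\eta$ has to be removed. Split $w_j=w_j'+\sum_{\nu\in I_j}W_\nu$, where these fields are normal to $Y_j$, have zero data, and solve
\[
L_{Y_j}w_j'=-H[Y_j],\qquad L_{Y_j}W_\nu=-L_{Y_j}Z_\nu .
\]
We have $w'_0=0$. By (i), (iii) and Proposition \ref{prop:linear}, $w_j'+d_j$ is a wave of scale $\la_j$ and energy $\cD\la_j^{1-s-\de/2}$. For $\nu\in I_j$, the immersion $Y_j$ is admissible at scale $\nu$. Proposition \ref{prop:linear} at that scale, with \eqref{eq:crude} and \eqref{eq:Z}, gives
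\[
\|\pa(Z_\nu+W_\nu)\|_{L^\infty L^2,m,\nu}\les_mb_\nu\,\nu^{1-s}.
\]
Now apply Lemma \ref{lem:sum} to the derivatives of $U=\sum_j(w_j'+d_j)+\sum_\nu(Z_\nu+W_\nu)$. For the case $l=0$, also integrate $\pa_tU$ from $t=0$. We obtain
\begin{equation}\label{eq:sharp}
\|\pa^lU\|_{L^\infty H^{s-l}}\les\cD\qquad\text{for all integers }0\le l<s .
\end{equation}

\subsection{Bounds for $\Theta$ at fixed time}
By \eqref{eq:sharp} and Lemma \ref{lem:prod}, $\pa g$ is controlled in $L^\infty H^{s-2}$. So is $\omega$, by the last bound in \eqref{eq:omega}, since $\rho-\frac56>s-2$. If $s>3$, the same arguments control $\pa\Theta$ in $L^\infty H^{s-3}$.

Let $s\le3$. Define $p\in(9,\infty]$ and $q$ by $\frac3p=3-s$ and $\frac1q=\frac12+\frac1p$, so that $L^q\subset H^{s-3}$. Sobolev's inequality, starting from $H^1\subset L^6$, gives
\[
u_j,\,w_j=O_{\la_j}(\cD\la_j^{-3/2+\eta})\text{ in }L^\infty L^p,\qquad\pa u_j,\,\pa w_j=O_{\la_j}(\cD\la_j^{1-s+\eta})\text{ in }L^\infty L^2 .
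\]
By summation, $\pa^2Y_j=O_{\la_j}(\la_j^{1/2+\eta})$ in $L^\infty L^p$ and $\pa^4Y_j=O_{\la_j}(\la_j^{4-s+\eta})$ in $L^\infty L^2$, while $\|\pa(Y-Y_j)\|_{L^\infty L^p}\les_\ve\la_j^{-1/2+\eta+\ve}$. Differentiating $\ip{w_j}{\pa Y_j}=0$ three times gives
\[
|\ip{\pa^3w_j}{\pa Y}|\les|\pa^3w_j||\pa(Y-Y_j)|+|\pa^2w_j||\pa^2Y_j|+|\pa w_j||\pa^3Y_j|+|w_j||\pa^4Y_j| .
\]
From this, \eqref{eq:frame} and H\"older's inequality,
\[
\|\ip{\pa^3w_j}{\pa Y}\|_{L^\infty L^q}+\|\pa\omega^{(j)}\|_{L^\infty L^q}\les_\ve\cD\la_j^{5/2-s+2\eta+\ve},
\]
which is summable. This controls $\pa\omega$ in $L^\infty H^{s-3}$. Next, $\pa^2g$ is a sum of terms $\ip{\pa^2U}{\pa^2U}$ and $\ip{\pa^3U}{\pa Y}$. In the second we insert $U=\sum w_j+\sum d_j+\sum Z_\nu$, which converges in $H^2(\cM_1)$. The first series has just been treated. The third derivatives of the other two are controlled in $L^\infty H^{s-3}$, by (i) and by \eqref{eq:Z} together with the frequency localization of $Z_\nu$. Lemma \ref{lem:prod} now controls $\pa^2g$ in $L^\infty H^{s-3}$. At this point all the bounds in Theorem \ref{thm:informal} are proved.

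\subsection{Bounds for $k$ and $e$}
We use Lemma \ref{lem:prod} throughout. By \eqref{eq:frame}, $e-e^\flat$ is controlled in $L^\infty H^{s-1-2\eta}$, and $s-1-2\eta>\frac32$. Hence $k^a=\ip{\pa^2Y}{e_a}$ is controlled in $L^\infty H^{s-2}$. So is $\pa e$, by \eqref{eq:GW}, and thus $e$ is bounded in $L^\infty H^{s-1}$. For a spatial index $i$, \eqref{eq:StrU} then controls $k_{i\al}$ in $L^2\cC^{\sigma-1/2}$. The same follows for $k_{00}$ from $g^{\al\be}k_{\al\be}=0$.

Only time derivatives remain. We have the Codazzi equation
\[
\pa_tk^a_{i\al}-\pa_ik^a_{0\al}=\ip{\pa_i\pa_\al Y}{\pa_te_a}-\ip{\pa_t\pa_\al Y}{\pa_ie_a},
\]
whose right side is bilinear in $\Theta$ and $k$ by \eqref{eq:GW}. Combined with $\pa_t(g^{\al\be}k_{\al\be})=0$, it gives relations of the form
\[
\pa_tk=A^i\pa_ik+\Xi k,\qquad\pa_t^2k=\pa_i(A^i\pa_tk)+\Xi\,\pa k+(\pa\Xi)k .
\]
Here the $A^i$ are smooth functions of $g$, and $\Xi$ denotes expressions linear in $\Theta$ with coefficients smooth in $g$. For $l=0,1$, the function $\pa^l\Xi$ is controlled in $L^\infty H^{s-2-l}\cap L^2H^{7/6+\sigma-l}$, as $\pa^l\Theta$ is.

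Consequently $\Xi k$ is controlled in $L^\infty H^{s-3}\cap L^2H^\sigma$. As $H^r\subset\cC^{r-3/2}$, the first relation gives \eqref{eq:bk} for $l=1$. Then $\Xi\,\pa k$ and $(\pa\Xi)k$ are controlled in $L^\infty H^{s-4}\cap L^2H^{\sigma-1}$, and the second relation gives \eqref{eq:bk} for $l=2$. Finally, differentiating \eqref{eq:GW} controls $\pa^3Y$ and $\pa^2e$ in $L^\infty H^{s-3}$. This completes \eqref{eq:bY} and \eqref{eq:be}, and with them the proof of Theorem \ref{thm:E}. \qed

\section{Geometric uniqueness: Proof of Theorem \ref{thm:U}}

We may assume $\de\le\frac1{10}$. Put $T_0=T/3$. Fix $\varphi\in C_c^\infty((0,1)^4)$ with integral $1$ and with vanishing moments of orders $1$ and $2$, and let $c_1=c_0/(2\|\varphi\|_{L^1})$. For $Y=Y_\flat+U$ and $\la\in\{2^i/T_0:i\ge0\}$, define on $\cM_{2T_0}$
\[
M_\la f(x)=\int\varphi(y)f(x+y/\la)\,dy,\qquad Y^\la=Y_\flat+M_\la U .
\]
Then $|\pa(Y^\la-Y_\flat)|\le c_0/2$. We write $\Delta_yf=f(\cdot+y)-f$ for $y\in[0,T_0]^4$. In this section constants may depend on $Y$, $Y'$ and $T$, but not on $\la$.

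\subsection{Mollified solutions are approximate solutions}

\begin{lemma}\label{lem:moll}
Let $Y$ be as in Theorem \ref{thm:U}, and let $E=\la^{-5/3-2\de}$. On $\cM_{T_0}$, the immersion $Y^\la$ is admissible at scale $\la$, $H[Y^\la]=O_\la(E)$ in $L^1L^2$, and
\begin{equation}\label{eq:close}
\la\|Y-Y^\la\|_{L^\infty L^2}+\|\pa(Y-Y^\la)\|_{L^\infty L^2}\les E .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Decomposition into waves.}
For any mixed norm $X$ we have $\|\Delta_yP_\nu f\|_X\les\min\{|y|,\nu^{-1}\}\|P_\nu\pa f\|_X$, with the left side taken over $\cM_{2T_0}$ and the right side over $\cM_T$. Summing in $\nu$ and using \eqref{eq:class},
\begin{equation}\label{eq:moduli}
\|\Delta_y\pa^2Y\|_{L^\infty L^2}\les|y|^{\frac23+2\de},\qquad\|\Delta_y\pa Y\|_{L^2L^\infty}\les|y|^{\frac12+2\de}.
\end{equation}
Let $u_\mu=Y^{2\mu}-Y^\mu$. Then $\pa^lu_\mu=\mu^l\int\psi_l(y)U(\cdot+y/\mu)\,dy$, where the moments of $\psi_l$ of orders $0,1,2$ vanish. Taylor's formula and \eqref{eq:moduli} give, on $\cM_{2T_0}$,
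\[
u_\mu=O_\mu(\mu^{-\frac83-2\de})\text{ in }L^\infty L^2,\qquad u_\mu=O_\mu(\mu^{-\frac32-2\de})\text{ in }L^2L^\infty,
\]
and these bounds hold without the factor $\mu^\ve$. In particular $u_\mu$ is a wave of scale $\mu$ and energy $\mu^{-5/3-2\de}$. We add the fixed smooth function $M_{1/T_0}U$ to the first of these waves. This proves condition (a) of Definition \ref{def:adm}, and summing over $\mu\ge\la$ proves \eqref{eq:close}.

We also sum \eqref{eq:wave} with $\theta=\frac47$ and $\theta=\frac67$, again without the factor $\mu^\ve$. The first choice gives $\pa^2Y\in L^{7/2}L^{14/3}$ on $\cM_{2T_0}$. The second gives, on $\cM_{T_0}$,
\begin{equation}\label{eq:14}
\|\Delta_y\pa Y\|_{L^{\frac73}L^{14}}\les\sum_\mu\min\{1,\mu|y|\}\mu^{-\frac23-2\de}\les|y|^{\frac23+2\de},\qquad\|\pa^2Y^\la\|_{L^{\frac73}L^{14}}\les\la^2E .
\end{equation}
From here on, all estimates are on $\cM_{T_0}$.

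\smallskip\noindent\textbf{The metric.}
Let $g^\la$, $N^\la$ and $k^\la$ belong to $Y^\la$. The commutator identity of \cite{CET} reads
\[
g^\la_{\al\be}-M_\la g_{\al\be}=\ip{\pa_\al(Y^\la-Y)}{\pa_\be(Y^\la-Y)}-\int\varphi(y)\ip{\Delta_{y/\la}\pa_\al Y}{\Delta_{y/\la}\pa_\be Y}\,dy,
\]
and $\pa(Y^\la-Y)=\int\varphi(y)\Delta_{y/\la}\pa Y\,dy$. By \eqref{eq:moduli}, $\|g^\la-M_\la g\|_{L^1L^\infty}\les\la^{-1-4\de}$. As $g^\la-M_\la g=O_\la(1)$ in $L^\infty$, Lemma \ref{lem:smooth}(ii) gives $\pa(g^\la-M_\la g)=O_\la(\la^{-4\de})$ in $L^1L^\infty$. Since also $\|M_\la\pa g\|_{L^1L^\infty,m,\la}\le C_m$, condition (b) holds.

The same identity, with $\pa^2Y\in L^{7/2}L^{14/3}$, bounds $g^\la-M_\la g$ by $C\la^{-2}$ in $L^{7/4}L^{7/3}$. Taylor's formula and \eqref{eq:class} do the same for $M_\la g-g$. Because $L^{7/4}L^{7/3}\cdot L^{7/3}L^{14}\subset L^1L^2$, it follows from \eqref{eq:14} that
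\begin{equation}\label{eq:swap}
\big\||g^\la-g|\,|k^\la|\big\|_{L^1L^2}\les E .
\end{equation}

\smallskip\noindent\textbf{The mean curvature.}
Let $G^{\al\be}=|\det g|^{1/2}g^{\al\be}$. Then $\pa G\in L^1L^\infty$, and $\pa^2G\in L^{7/4}L^{7/3}$ on $\cM_{2T_0}$ because $|\pa^2G|\les|\pa^2g|+|\pa^2Y|^2$. The equation $\Box_gY=0$ says that $\pa_\al(G^{\al\be}\pa_\be Y)=0$, so $\int\pa_\al\varphi(y)\,(G^{\al\be}\pa_\be Y)(\cdot+y/\la)\,dy=0$. Therefore
\[
G^{\al\be}\pa_\al\pa_\be Y^\la=\la\int\pa_\al\varphi(y)\,(\Delta_{y/\la}G^{\al\be})\,\pa_\be Y(\cdot+y/\la)\,dy .
\]
Apply $N^\la$. Since $N^\la\pa Y^\la=0$, we may replace the last factor by $q_\be(y)=\pa_\be Y(\cdot+y/\la)-\pa_\be Y^\la$. Write $\Delta_{y/\la}G=\la^{-1}y^\ga\pa_\ga G+R(y)$. As $\int\varphi\,q_\be\,dy=0$, we obtain
\[
G^{\al\be}k^\la_{\al\be}=(\pa_\ga G^{\al\be})\,N^\la\!\int\pa_\al(y^\ga\varphi)\,q_\be\,dy+\la N^\la\!\int\pa_\al\varphi\,R^{\al\be}q_\be\,dy .
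\]
The kernel $\pa_\al(y^\ga\varphi)$ has vanishing moments of orders $0$ and $1$. So by \eqref{eq:moduli} the first integral has norm $O(E)$ in $L^\infty L^2$. In the second, $\|R(y)\|_{L^{7/4}L^{7/3}}\les\la^{-2}$, and $\|q(y)\|_{L^{7/3}L^{14}}\les\la E$ by \eqref{eq:14}. Both terms thus have norm $O(E)$ in $L^1L^2$. With \eqref{eq:swap} this gives $\|H[Y^\la]\|_{L^1L^2}\les E$. Since $H[Y^\la]=O_\la(\la)$ in $L^\infty$, Lemma \ref{lem:smooth}(ii) finishes the proof.
\end{proof}

\subsection{Completing the proof}
At $t=0$ the developments $Y$ and $Y'$ have the same position and the same tangent planes, so $N[Y]\pa_tY'=0$ there. Define
\[
z=\chi(\la t)\Big((Y^\la-Y'^\la)\big|_{t=0}-t\,\big(N[Y^\la]\,\pa_tY'^\la\big)\big|_{t=0}\Big).
\]
By \eqref{eq:close}, which holds at $t=0$ by continuity, $\|z\|_{L^pL^2}\les\la^{-1-1/p}E$. Also $z=O_\la(1)$ in $L^\infty$. By Lemma \ref{lem:smooth}(ii), $z$ is a layer of scale $\la$ and energy $E$.

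For large $\la$ we apply Proposition \ref{prop:iteration} twice on $\cM_{T_0}$, with $\la_0=\la$, $E_0=E$, $\rho=4$ and $\kappa=\de/5$. We first start from $Y^\la$, with all $z_j=0$. We then start from $Y'^\la$, with $z_0=z$ and the other layers zero. Call the resulting solutions $\hat Y_\la$ and $\hat Y'_\la$. They are of class $C^3$, since $\|u_j\|_{C^3}\les\la_j^{7/2+\ve}E_j$ is summable. By the choice of $z$, they have the same position and the same tangent planes at $t=0$. As $\la\to\infty$ they converge uniformly to $Y$ and $Y'$.

Let $\pi:\cN\to\R\times\T^3$ be the projection. The composition of $\pi$ with a nearly flat immersion differs from the identity by a map with small Lipschitz constant, so it is a diffeomorphism onto its image. Thus the images of $\hat Y_\la$ and $\hat Y'_\la$ are graphs of $C^3$ functions $f$ and $f'$ with values in $\R^{n-3}$. Their domains have a common lower boundary $\{y^0=\tau(\bar y)\}$, $\bar y\in\T^3$, with $|\nabla\tau|\les c_0$, and both contain
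\[
\Omega=\{\tau\le y^0\le\tau+T_0/2\}\supset\pi\hat Y_\la(\cM_{T_0/4}).
\]
For a graph, \eqref{eq:H} reads $g^{\al\be}(\pa f)\pa_\al\pa_\be f=0$. The difference $f-f'$ has zero Cauchy data on the lower boundary, and it satisfies
\[
|g^{\al\be}(\pa f)\pa_\al\pa_\be(f-f')|\le C_\la|\pa(f-f')| .
\]
The energy inequality on the compact spacelike hypersurfaces $\{y^0=\tau+\text{const}\}$ gives $f=f'$ on $\Omega$. Hence $\hat Y_\la(\cM_{T_0/4})\subset\hat Y'_\la(\cM_{T_0})$.

Letting $\la\to\infty$ and using compactness, we get $Y(\cM_{T_0/4})\subset Y'(\cM_{T_0})$. The map $\Psi=(\pi Y')^{-1}\circ\pi Y$ is then a $C^1$ diffeomorphism of $\cM_{T/12}$ onto a neighborhood of $\{t=0\}$. It fixes $\{t=0\}$ and satisfies $Y=Y'\circ\Psi$. \qed

\appendix

\section{Sums and products on $\T^3$}

\begin{lemma}\label{lem:sum}
\textup{(i)} Let $\la_{j+1}\ge2\la_j$, let $0\le r<r'$, and let $f_j=O_{\la_j}(A\la_j^{-r'})$ in $L^pL^q$. Then $\|\sum f_j\|_{L^pW^{r,q}}\les A$, where $W^{r,\infty}$ is read as $\cC^r$.

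\textup{(ii)} Let $0<r<m$, and let $\|f_\nu\|_{L^\infty L^2,m,\nu}\le b_\nu\nu^{-r}$ for dyadic $\nu$. Then $\|\sum f_\nu\|_{L^\infty H^r}\les\|b\|_{\ell^2}$.
\end{lemma}

\begin{proof}
In (i), interpolation gives $\|f_j\|_{L^pW^{r,q}}\les A\la_j^{r-r'+\ve}$. In (ii), we have
\[
\mu^r\|P_\mu f_\nu(t)\|_{L^2}\les b_\nu\min\{(\mu/\nu)^r,(\nu/\mu)^{m-r}\},
\]
and Young's inequality for sequences applies.
\end{proof}

\begin{lemma}\label{lem:prod}
Smooth functions act on $H^r(\T^3)$ for $r>\frac32$, and
\begin{align*}
\|fh\|_{H^r}&\les\|f\|_{H^{r_1}}\|h\|_{H^{r_2}}&&\text{if }\ r_1+r_2>0,\quad r\le\min\{r_1,r_2\},\quad r<r_1+r_2-\tfrac32,\\
\|fh\|_{\cC^r}&\les\|f\|_{H^{s-1}}\|h\|_{\cC^r}&&\text{if }\ s>\tfrac52,\quad-\tfrac32<r<s-\tfrac52 .
\end{align*}
\end{lemma}

\begin{proof}
The first two assertions are standard; see \cite[Chapter 2]{BCD}. For the last, normalize both norms to $1$ and split $P_\nu(fh)$ into three parts. The part with $f$ at low frequency is bounded by $C\|f\|_{L^\infty}\nu^{-r}$. The part with $h$ at low frequency is bounded by $C\nu^{5/2-s}(\nu^{-r}+\log2\nu)$. By Bernstein's inequality from $L^2$, the part with both factors at a frequency $\mu\gtrsim\nu$ is bounded by $C\nu^{3/2}\sum_{\mu\gtrsim\nu}\mu^{1-s-r}$. All three are $O(\nu^{-r})$.
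\end{proof}

\begin{thebibliography}{99}

\bibitem{AIT} A. Ai, M. Ifrim and D. Tataru, \emph{The time-like minimal surface equation in Minkowski space: low regularity solutions}, Invent. Math. 235 (2024), 745--891; arXiv:2110.15296.

\bibitem{Al} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999), 1337--1377.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CET} P. Constantin, W. E and E. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

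\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in Nonlinear partial differential equations, Abel Symp. 7, Springer, 2012, 83--116; arXiv:0905.0370.

\bibitem{Et} B. Ettinger, \emph{Well-posedness of the three-form field equation and the minimal surface equation in Minkowski space}, Ph.D. thesis, University of California, Berkeley, 2013.

\bibitem{HKM} T. Hughes, T. Kato and J. Marsden, \emph{Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity}, Arch. Rational Mech. Anal. 63 (1977), 273--294.

\bibitem{Ja} H. Jacobowitz, \emph{Implicit function theorems and isometric embeddings}, Ann. of Math. 95 (1972), 191--225.

\bibitem{Ka} T. Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan 5 (1950), 435--439.

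\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{Improved local well-posedness for quasilinear wave equations in dimension three}, Duke Math. J. 117 (2003), 1--124.

\bibitem{MR} G. Moschidis and I. Rodnianski, \emph{On well-posedness for the timelike minimal surface equation}, arXiv:2504.01244 (2025).

\bibitem{Mo} J. Moser, \emph{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 1824--1831.

\bibitem{Na} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.

\bibitem{Se} R. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964), 625--626.

\bibitem{ST} H. Smith and D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005), 291--366.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices (2001), no. 6, 299--328.

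\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002), 419--442.

\bibitem{Ta2} D. Tataru, \emph{Rough solutions for the wave maps equation}, Amer. J. Math. 127 (2005), 293--377.

\end{thebibliography}

\end{document}
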